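\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rD}{{\rm D}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ee}{\varepsilon}
\newcommand{\SR}{{\rm SR}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\par\noindent}

\title{Infinitely many stable single-round periodic solutions\\ at homoclinic tangencies of any order and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

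\begin{abstract}
Muni, McLachlan and Simpson determined when a quadratic homoclinic tangency of a planar map is accompanied by infinitely many stable single-round periodic solutions. We lift the restrictions to quadratic tangencies and to the plane. For every homoclinic orbit of an analytic map on $\R^N$, and every homoclinic orbit of finite order of a smooth map, we prove that such solutions force a multiplicative relation among the eigenvalues of the saddle, provided the eigenvalues are real or the periods have positive upper density. No genericity is assumed, and examples show that the provisos are needed. For saddles with one unstable direction and a simple real leading stable eigenvalue we obtain, at tangencies of every order and under one non-degeneracy condition, a necessary and sufficient condition for an infinite uniformly stable family. The condition on resonant terms that is required at a quadratic tangency disappears at all higher orders. We also determine the scaling laws of the planar quadratic unfolding along degenerate curves in parameter space.
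\end{abstract}

\section{Introduction}

A smooth map can have infinitely many attractors, and the classical mechanism for this is a homoclinic tangency. Newhouse \cite{Ne74} obtained infinitely many sinks by perturbing a tangency, and such sinks can persist along laminations in parameter space \cite{BMP}. Periodic solutions that follow the homoclinic orbit only once, called single-round, are much more rigid. At a generic planar tangency those of large period are all unstable \cite{GaSi72}. Even when the tangency is unfolded, the simplest sinks coexist in infinite number only exceptionally \cite{TY86}.

For area-preserving maps, Gonchenko and Shilnikov \cite{GoSh05} found a `global resonance' at which infinitely many single-round solutions are elliptic, see also \cite{GoGo09,DeGo15}. Muni, McLachlan and Simpson \cite{MMS21,Mu22} treated general planar maps with a quadratic tangency. They showed that infinitely many stable single-round solutions require global resonance and $|\lambda\sigma|=1$, where $\lambda$ and $\sigma$ are the eigenvalues of the saddle. If $\lambda\sigma=1$, two resonant coefficients must also satisfy $a_1+b_1=0$. Together with some inequalities these conditions are sufficient. The phenomenon was unfolded in \cite{MMS22}. The thesis \cite{Mu22} leaves open the cases of higher-order tangencies and higher dimensions. These cases cannot be ignored, since tangencies of every order are dense in Newhouse domains \cite{GTS07,MT26}.

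We address both. Theorem \ref{th:relation} shows that a relation among the eigenvalues is necessary in every dimension, however degenerate the homoclinic orbit of an analytic map may be. Corollary \ref{co:spectra} lists exactly which eigenvalues can occur in the plane. Theorems \ref{th:necessary} and \ref{th:criterion} extend the necessary and the sufficient conditions of \cite[\S3.1]{Mu22} to all orders and dimensions, for saddles with one unstable direction and a simple real leading stable eigenvalue. Theorem \ref{th:unfold} extends the unfolding theorem of \cite[\S4.4]{Mu22}.

The rescaling used for Theorem \ref{th:criterion} is the one that reduces return maps to H\'enon-like maps. It is due to Gonchenko, Shilnikov and Turaev \cite{GTS07,GST08}, and has been applied to neutral saddles in \cite{GKM05} and to cubic tangencies of symplectic maps in \cite{GGO17}. Theorem \ref{th:relation} needs a different method because no limiting return map is available. We instead differentiate the periodic point with respect to the eigenvalues, and control the derivatives using subanalytic geometry.

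The results are stated in \S\ref{sec:main}, and \S\ref{sec:examples} gives examples that test their hypotheses. The proofs are in \S\ref{sec:relation}--\S\ref{sec:unfold}, and \S\ref{sec:conc} records what remains open.

\section{Main results}\label{sec:main}

\subsection{Local coordinates}

Let $f$ be a $C^\infty$ map on $\R^N$ for which the origin is a hyperbolic saddle with a homoclinic orbit $\Gamma$. We assume $\Lambda=\rD f(0)$ is invertible, but $f$ need not be invertible along $\Gamma$. Let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of $\Lambda$, let $E^s$ and $E^u$ be its stable and unstable subspaces, and let $S$ be its semisimple part.

We use the following normal form theorem \cite{St58,IY91}. For each finite $r$ there are local $C^r$ coordinates in which $f$ is a polynomial map $T_0$ with linear part $\Lambda$ that contains only resonant monomials, that is, commutes with $S$. If there are no resonances, there are $C^\infty$ coordinates with $T_0=\Lambda$. For a $C^\infty$ family of maps the coordinates can be taken $C^r$ in the parameters, with $T_0$ containing only monomials that are resonant at the central parameter value.

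The subspaces $E^s$ and $E^u$ are invariant under $T_0$. Let $\cN$ be a small product of balls in $E^s$ and $E^u$, on which $f=T_0$ uniformly contracts the $E^s$-component and uniformly expands the $E^u$-component. Choose points $z^-\in E^u\cap\cN$ and $z^+\in E^s\cap\cN$ of $\Gamma$ with $f^m(z^-)=z^+$, and let $T_1=f^m$ near $z^-$.

\begin{definition}
An {\em $\SR_k$-solution} is the orbit of a fixed point $z_k$ of $T_0^k\circ T_1$ with $T_0^j(T_1(z_k))\in\cN$ for $0\le j\le k$. We write $M_k=\rD(T_0^k\circ T_1)(z_k)$. A {\em stable sequence} is a family of Lyapunov stable $\SR_k$-solutions, with $k$ in an infinite set $J$, for which $z_k\to z^-$. It is {\em uniformly stable} if the spectral radii of the $M_k$ are bounded by a constant less than $1$.
\end{definition}

Other choices of $\cN$ and $z^\pm$ only shift $k$ by a constant and discard finitely many terms. In a stable sequence all eigenvalues of $M_k$ have modulus at most $1$, and this is the only consequence of stability that we use.

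\subsection{A necessary condition in every dimension}

We say $\Gamma$ has {\em finite order} if there exist $c,n>0$ such that
\begin{equation}\label{eq:finite}
{\rm dist}\left(T_1(z),E^s\right)\ge c\,|z-z^-|^n\quad\text{for all $z\in E^u$ near $z^-$}.
\end{equation}
The eigenvalues are {\em multiplicatively independent} if $\lambda_1^{m_1}\cdots\lambda_N^{m_N}\ne1$ for every non-zero $(m_1,\ldots,m_N)\in\mathbb{Z}^N$.

\begin{theorem}\label{th:relation}
Suppose $f$ is real-analytic or $\Gamma$ has finite order, and suppose the eigenvalues of $\Lambda$ are multiplicatively independent.
\begin{enumerate}
\item[(a)] If the eigenvalues are real, there is no stable sequence.
\item[(b)] In general, the index set $J$ of any stable sequence has density zero.
\end{enumerate}
\end{theorem}

Theorem \ref{th:relation} is proved in \S\ref{sec:relation}. It places no restriction on the dimension of $E^u$, on the corank of the tangency, or on the position of $\Gamma$ relative to the strong stable and unstable manifolds. In the analytic case the stable and unstable manifolds may even meet in a set of positive dimension. The examples in \S\ref{sec:examples} show that the only relation may be $\det\Lambda=1$, that (a) fails for non-real eigenvalues, and that both parts fail for flat tangencies of $C^\infty$ maps.

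\subsection{Saddles with one unstable direction}\label{sec:one}

Now suppose $\Lambda={\rm diag}(\lambda,B,\sigma)$, where $0<|\lambda|<1<|\sigma|$ and $B$ has spectral radius less than $|\lambda|$. The block $B$ is absent if $N=2$. Write $z=(X,y)$ and $X=(x,w)$ accordingly, with $z^+=(x^*,w^*,0)$ and $z^-=(0,0,y^*)$. Write
\[
T_1(X,y^*+u)=\big(P(X,u),\,g(X,u)\big),
\]
and let $P_1$ be the first component of $P$. At $(X,u)=(0,0)$ let
\[
c_1=\partial_xP_1,\quad c_2=\partial_uP_1,\quad d_1=g_x,\quad \ell=g_w,\quad d_3=\tfrac12 g_{xx},\quad d_4=g_{xu}.
\]
Let $\lambda a_1$ be the coefficient of $x^2y$ in the $x$-component of $T_0$, and $\sigma b_1$ the coefficient of $xy^2$ in its $y$-component. Both vanish unless $\lambda\sigma=1$.

Let $h(u)=g(0,u)$. We assume that either
\begin{equation}\label{eq:order}
h(u)=d\,u^n+\cO(u^{n+1}),\qquad d\ne0,
\end{equation}
or $h$ vanishes identically near $0$, in which case we put $n=\infty$. One of these holds whenever $f$ is analytic. A quadratic tangency has $n=2$, and then $d$ is the coefficient $d_5$ of \cite{Mu22}. We use $C^r$ coordinates with $r\ge n+2$, or $r\ge4$ if $n=\infty$. Finally let
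\[
K=\left\{k\ge1 \,\big|\, (\lambda\sigma)^kd_1x^*=y^*\right\}.
\]

\begin{theorem}\label{th:necessary}
Suppose there is a stable sequence. Then $n\ge2$ and $|\lambda\sigma|\ge1$. If $d_1x^*\ne0$ then $|\lambda\sigma|=1$. If $|\lambda\sigma|=1$ then all large $k\in J$ belong to $K$.
\end{theorem}

Thus global resonance is necessary at every order. Without any condition on $d_1$ we have the following complete answer in the plane.

\begin{corollary}\label{co:spectra}
Let $0<|\lambda|<1<|\sigma|$. There exists a planar $C^\infty$ map with a saddle having these eigenvalues, a homoclinic orbit of finite order, and a stable sequence, if and only if $|\lambda|^p|\sigma|^q=1$ for some integers $p\ge q\ge1$.
\end{corollary}

\begin{proof}
Theorem \ref{th:relation} gives such a relation with $p,q\ge1$, and Theorem \ref{th:necessary} gives $p\ge q$. The converse is Example \ref{ex:pq}.
\end{proof}

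Now suppose $n\ge2$, $|\lambda\sigma|=1$ and $K\ne\varnothing$. Then $d_1x^*\ne0$, and $K$ consists of all positive integers, or of all those of one parity. Let
\begin{gather}
\delta=-\frac{c_2y^*}{x^*},\qquad \beta=1+\delta-\frac{d_4y^*}{d_1},\qquad q_0=d_3x^{*2}+c_1d_1x^*,\nonumber\\
\Psi_k=\ell B^kw^*+\sigma^{-2k}\left(q_0+(a_1+b_1)x^*y^{*2}k\right).\label{eq:Psi}
\end{gather}
If $n=2$ and $B$ has an eigenvalue of modulus exactly $\lambda^2$, further resonant terms contribute. In that one case $\Psi_k$ is to be replaced by the number $\Phi_k(0)$ defined in \eqref{eq:Phi}. For $k\in K$ define the polynomial
\[
p_k(\psi)={\rm sgn}(\sigma^k)\left(d\,\psi^n+|\sigma|^{\frac{nk}{n-1}}\Psi_k\right)-\beta\psi,
\]
or $p_k(\psi)=-\beta\psi$ if $n=\infty$. A {\em limit polynomial} is a limit of the $p_k$ along an infinite subset of $K$.

\begin{theorem}\label{th:criterion}
Suppose $n\ge2$, $|\lambda\sigma|=1$ and $K\ne\varnothing$. There is a uniformly stable sequence if and only if some limit polynomial $p$ has a real root $\psi$ with
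\begin{equation}\label{eq:criterion}
|\delta|<1,\qquad -2(1+\delta)<p'(\psi)<0.
\end{equation}
Each such root gives an asymptotically stable $\SR_k$-solution for all large $k$ in any set along which $p_k\to p$. If there is a stable sequence, then some limit polynomial has a real root satisfying \eqref{eq:criterion} with non-strict inequalities.
\end{theorem}

Theorems \ref{th:necessary} and \ref{th:criterion} are proved in \S\ref{sec:conditions}. The criterion becomes explicit as follows.

\begin{corollary}\label{co:explicit}
Suppose $d_1x^*\ne0$. If $N>2$ and $2\le n<\infty$, suppose also that $B$ has spectral radius less than $|\lambda|^{n/(n-1)}$. Then there is a uniformly stable sequence if and only if $|\lambda\sigma|=1$, $K\ne\varnothing$, $|\delta|<1$, and one of the following holds:
\begin{enumerate}
\item[(i)] $n=2$, $a_1+b_1=0$, and $0<\Delta<4(1+\delta)^2$, where $\Delta=\beta^2-4dq_0$;
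\item[(ii)] $3\le n\le\infty$ and $0<\beta<2(1+\delta)$;
\item[(iii)] $3\le n<\infty$ and $-\frac{2(1+\delta)}{n-1}<\beta<0$, and either $n$ is even or $d\sigma^k<0$ for some $k\in K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems \ref{th:necessary} and \ref{th:criterion}. If $n=2$, limit polynomials exist if and only if $a_1+b_1=0$. They have discriminant $\Delta$, so $p'=\pm\sqrt\Delta$ at their real roots. If $3\le n<\infty$ they are $p={\rm sgn}(\sigma^k)d\psi^n-\beta\psi$. Here $p'(0)=-\beta$, and $p'=(n-1)\beta$ at the non-zero real roots, which are the real solutions of ${\rm sgn}(\sigma^k)d\psi^{n-1}=\beta\ne0$. The case $n=\infty$ is immediate.
\end{proof}

With $N=2$, case (i) is the condition found in \cite{MMS21}. Cases (ii) and (iii) do not involve $a_1+b_1$. Hence for $\lambda\sigma=1$ there is a second mechanism of codimension four: a cubic tangency (two conditions), the eigenvalue relation, and global resonance. In case (iii) with $n$ odd there are two stable solutions for each large $k\in K$ with $d\sigma^k<0$.

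The exponent $n/(n-1)$ is sharp. Suppose $\ell B^kw^*$ is asymptotic to a non-zero multiple of $(\lambda')^k$ with $|\lambda'|>|\lambda|^{n/(n-1)}$. Then there is no limit polynomial, and so no stable sequence.

\subsection{Unfolding}

Let $f_\ee$ be a $C^\infty$ family of planar maps, with any number of parameters, for which $f_0$ satisfies the conditions of Corollary \ref{co:explicit} in case (i). The symbols $K$, $\delta$ and $\Delta$ refer to $f_0$. For small $\ee$ define $y^*$ by $h'(0)=0$, put $x^*=P(0,0)$, and let
\[
\mu_1=h(0),\qquad \mu_2=|\lambda\sigma|-1,\qquad \mu_3=\left|\frac{d_1x^*}{y^*}\right|-1,\qquad \mu_4=a_1+b_1.
\]
These functions of $\ee$ vanish at $\ee=0$. With $\sigma=\sigma(\ee)$ define
\begin{equation}\label{eq:Deltak}
\Delta_k(\ee)=\Delta-4d\left(\sigma^{2k}\mu_1+y^*\sigma^kk\mu_2+y^*\sigma^k\mu_3+x^*y^{*2}k\mu_4\right).
\end{equation}

\begin{theorem}\label{th:unfold}
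(a) Let $\ee_k\to0$ along an infinite subset of $K$. Suppose the four terms in the bracket in \eqref{eq:Deltak} stay bounded and $\Delta_k(\ee_k)\to\Delta_\infty$. If $0<\Delta_\infty<4(1+\delta)^2$, then for large $k$ the map $f_{\ee_k}$ has an asymptotically stable $\SR_k$-solution, with $z_k\to z^-$. If $\Delta_\infty\notin[0,4(1+\delta)^2]$, no subsequence has stable $\SR_k$-solutions with $z_k\to z^-$.

(b) Let $\ee$ be scalar. Suppose each $\mu_i$ is either identically zero or asymptotic to a non-zero multiple of $\ee^{j_i}$, with $j_i$ a positive integer, and that not all are identically zero. Omitting those that are, let
\[
\epsilon_k=\min\left\{|\lambda|^{2k/j_1},\ \left(|\lambda|^k/k\right)^{1/j_2},\ |\lambda|^{k/j_3},\ k^{-1/j_4}\right\},\qquad\lambda=\lambda(0).
\]
There exist $0<c<C$ such that, for large $k\in K$, the map $f_\ee$ has an asymptotically stable $\SR_k$-solution near $\Gamma$ if $|\ee|\le c\epsilon_k$, and has no stable one near $\Gamma$ if $|\ee|=C\epsilon_k$.
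\end{theorem}

Theorem \ref{th:unfold} is proved in \S\ref{sec:unfold}. The values $\Delta_\infty=0$ and $\Delta_\infty=4(1+\delta)^2$ correspond to limiting eigenvalues $1$ and $-1$. The laws $|\lambda|^{2k}$ and $|\lambda|^k/k$ were proved in \cite{MMS22}. The laws $|\lambda|^k$ and $1/k$ were obtained there for one example and were expected to be representative.

\section{Explicit examples of infinite coexistence}\label{sec:examples}

In each example $T_0=\Lambda$ is linear, $z^+$ and $z^-$ are the first and last coordinate vectors, and $u$ is the last coordinate minus $1$. Any such pair $T_0,T_1$ comes from a $C^\infty$ map with $m=2$. Indeed, take $\cN$ of radius slightly greater than $1$, and use a bump function to join $\Lambda$ on $\cN$ to $T_1\circ\Lambda^{-1}$ near $\Lambda z^-$.

\begin{example}[The relation may involve every eigenvalue]
Let $\Lambda$ be diagonal with $0<\lambda_1<\cdots<\lambda_p<1<\lambda_{p+1}<\cdots<\lambda_N$ and $\det\Lambda=1$. Let $e_j$ denote the coordinate vectors and put
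\[
T_1(z)=\left(1+\tfrac u2,\,z_1,\ldots,z_{N-1}\right)+u^2e_{p+1}.
\]
This is a diffeomorphism and \eqref{eq:finite} holds with $n=2$. The point with $j$th coordinate $(\lambda_1\cdots\lambda_j)^k$ is fixed by $\Lambda^k\circ T_1$ and tends to $z^-$. The matrix $M_k$ is a weighted cyclic permutation with characteristic polynomial $\zeta^N-\frac12$. So uniformly stable sequences occur for every $N$ and every unstable dimension. For typical such $\Lambda$ all relations are powers of $\det\Lambda=1$. With $N=3$ and $p=2$ we have $x^*=0$ and $|\lambda\sigma|>1$, so the condition $d_1x^*\ne0$ is needed in Theorem \ref{th:necessary}.
\end{example}

\begin{example}[All planar relations]\label{ex:pq}
Let $|\lambda|^p|\sigma|^q=1$ with $p\ge q\ge1$. Let $\theta(u)=u^p(1+u)$ and
\[
T_1(x,1+u)=\left(1,\ \theta(u)+(x-u^q)\frac{\theta'(u)}{qu^{q-1}}\right).
\]
This is a polynomial map, and $h=\theta-u\theta'/q$ is not identically zero. On the curve $x=u^q$ we have $g=\theta$ and $g_u=0$. So for even $k$ the point with $x=\lambda^k$ and $u=|\lambda|^{k/q}$ is fixed by $\Lambda^k\circ T_1$, and $M_k$ is nilpotent.
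\end{example}

\begin{example}[Flat tangencies]
Let $\lambda,\sigma>0$ be arbitrary with $\lambda\sigma<1$. Let $\chi$ be a bump function supported in $[-1,1]$ and equal to $1$ near $0$. Put $T_1(x,1+u)=(1+u,x+h(u))$ with
\[
h(u)=\sum_{k\ge1}\left(\sigma^{-k}-\lambda^k\right)\left(1+\tfrac1k\right)\chi\left(4k^2\left(u-\tfrac1k\right)\right).
\]
The supports are disjoint, and $h$ is $C^\infty$ and flat at $0$. The point with $u=\frac1k$ and $x=\lambda^k(1+u)$ is fixed by $\Lambda^k\circ T_1$, with eigenvalues $\pm(\lambda\sigma)^{k/2}$. So Theorems \ref{th:relation} and \ref{th:necessary} fail for general $C^\infty$ maps.
\end{example}

\begin{example}[Non-real eigenvalues]
Let $\Lambda$ multiply $x_1+{\rm i}x_2$ by $\rho{\rm e}^{{\rm i}\theta}$ and $y$ by $\sigma$, where $\rho^2\sigma<1<\rho\sigma$ and $\log\rho/\log\sigma$ is irrational. Let $T_1(x_1,x_2,1+u)=(1+\frac u2,x_2,x_1+u^2)$. Write $a+{\rm i}b=\rho^k{\rm e}^{{\rm i}k\theta}$ and $t=\sigma^{-k}$. The point $(t,\frac{b}{1-a},1)$ is fixed by $\Lambda^k\circ T_1$ whenever
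\[
a-\frac{b^2}{1-a}=t.
\]
Since $t<\rho^k$, every $\theta$-interval of length $2\pi/k$ contains a solution of this equation. There $a/t\to1$, and the characteristic polynomial
\[
\zeta^3-a\zeta^2-\frac{a}{2t}\zeta+\frac{\rho^{2k}}{2t}
\]
of $M_k$ tends to $\zeta^3-\frac12\zeta$. Hyperbolic sinks persist under small changes of $\theta$. So by Baire's theorem a residual set of $\theta$ have a stable sequence, and for irrational $\theta/\pi$ the eigenvalues are multiplicatively independent. Coexistence governed by the rotation angle of a saddle-focus is familiar from \cite{GTS04}.
\end{example}

\begin{example}[The boundary of \eqref{eq:criterion}]\label{ex:boundary}
Let $0<\lambda=1/\sigma<1$, let $\theta(x)={\rm e}^{-1/x^2}$, and put
\[
T_1^\pm(x,1+u)=\left(1-(1\pm\theta(x))u,\ x+u^2\right).
\]
The two maps have the same Taylor series at $z^-$, and $\delta=1$. Fixed points of $\Lambda^k\circ T_1^\pm$ have $u=0$ or $u=\lambda^k(2\pm\theta(x))$. In the second case the trace tends to $4$. In the first case the eigenvalues satisfy $\zeta^2=-(1\pm\theta(\lambda^k))$. So $T_1^-$ has a stable sequence and $T_1^+$ has none. Thus no condition on Taylor coefficients can close the gap between the strict and non-strict inequalities in Theorem \ref{th:criterion}.
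\end{example}

\section{Derivation of the eigenvalue relation}\label{sec:relation}

In this section we prove Theorem \ref{th:relation}. Independent eigenvalues are distinct and non-resonant, so we use $C^\infty$ coordinates with $T_0=\Lambda$. We first replace $T_1$ by an analytic map (Lemma \ref{le:approx}). We then describe subanalytic functions near the sequence $\Lambda^k$ (Lemma \ref{le:sector}). These lemmas let us treat $\Lambda^k$ as a continuous variable and differentiate the fixed point equation.

\begin{lemma}\label{le:approx}
Suppose $f$ is analytic or $\Gamma$ has finite order. Let $z_k=\Lambda^kT_1(z_k)$ with $z_k\to z^-$. For each $R>0$ there is an analytic map $\tilde T$, defined near $z^-$, with
\[
\big|\tilde T(z_k)-T_1(z_k)\big|+\big\|\rD\tilde T(z_k)-\rD T_1(z_k)\big\|=\cO\left({\rm e}^{-Rk}\right).
\]
\end{lemma}

\begin{proof}
The fixed point equation shows that ${\rm dist}(z_k,E^u)$ and ${\rm dist}(T_1(z_k),E^s)$ are $\cO(\kappa^k)$ for some $\kappa<1$. If $\Gamma$ has finite order, \eqref{eq:finite} gives $|z_k-z^-|=\cO(\kappa^{k/n})$, and a Taylor polynomial of $T_1$ of high degree will do.

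Suppose $f$ is analytic. Take analytic coordinates $(\xi,\eta)$ in which the local stable and unstable manifolds are $\eta=0$ and $\xi=0$. Let $\varphi$ be the $C^\infty$ linearising map, so $\varphi\circ f=\Lambda\varphi$ near $0$. We claim that every derivative of $\varphi$, restricted to $\eta=0$, is analytic on a fixed neighbourhood of $0$.

Fix an order $b$. Let $\varphi_L$ be the Taylor polynomial of $\varphi$ of degree $L$, and let $\varphi^{(j)}=\Lambda^{-j}\varphi_L\circ f^j$. Then
\[
\varphi-\varphi^{(j)}=\Lambda^{-j}[\varphi-\varphi_L]\circ f^j,\qquad
\varphi^{(j+1)}-\varphi^{(j)}=\Lambda^{-j}\left[\Lambda^{-1}\varphi_L\circ f-\varphi_L\right]\circ f^j.
\]
Both brackets vanish to order $L$ at $0$, and the second is holomorphic. On a small complex ball in $\eta=0$ we have $|f^j|=\cO(\kappa^j)$, after increasing $\kappa<1$ if necessary. There the derivatives of $f^j$ of order at most $b$ grow at most exponentially in $j$. So on $\eta=0$ the derivatives of both expressions up to order $b$ are $\cO(C^j\kappa^{(L-b)j})$, with $C$ independent of $L$. This holds for real $\xi$ in the first case and complex $\xi$ in the second. For large $L$ the derivatives of $\varphi^{(j)}$ therefore converge uniformly on the complex ball, and on its real points the limits are the derivatives of $\varphi$. This proves the claim. Using the local inverse of $f$ we get the same statement on $\xi=0$. We may assume $\cN$ is small enough for both to apply at $z^\pm$.

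Let $\varphi^+$ be the Taylor polynomial of $\varphi$ of degree $b\ge1$ in $\eta$, and $\varphi^-$ the one in $\xi$. They are analytic, and have the same $b$-jets as $\varphi$ along $\eta=0$ and $\xi=0$ respectively. So $\tilde T=\varphi^+\circ f^m\circ(\varphi^-)^{-1}$ is analytic near $z^-$. By the distance estimates above, at $z_k$ it differs from $T_1=\varphi\circ f^m\circ\varphi^{-1}$ by $\cO(\kappa^{bk})$ in value and derivative. Now take $b$ large.
\end{proof}

Identify $\R^N$ with a product of $\nu$ copies of $\R$ or $\mathbb{C}$, one for each real eigenvalue or conjugate pair, so that $\Lambda$ acts by componentwise multiplication. Write any invertible operator of this type as $D=(r_j\omega_j)_{j=1}^\nu$, with $r\in(0,\infty)^\nu$ and $\omega\in\Omega$. Here $\Omega$ is the product of a copy of $\{\pm1\}$ for each real factor and a unit circle for each complex factor. Then $\Lambda^k$ has $r={\rm e}^{k\alpha}$ and $\omega=\omega_\Lambda^k$ for some $\alpha\in\R^\nu$ and $\omega_\Lambda\in\Omega$. Multiplicative independence has two consequences. The numbers $\alpha_j$ are linearly independent over $\mathbb{Q}$. Also, by Weyl's theorem, the circle components of $\omega_\Lambda^k$ are equidistributed in their torus.

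We call a set or function {\em definable} if it is globally subanalytic. We use the following standard facts \cite{vdD98,CM11}. The class contains the semialgebraic sets and the restrictions of analytic maps to compact balls. It is closed under Boolean operations, projection, composition and differentiation. A definable set has a definable section over its projection. Outside a closed definable set of lower dimension, a definable function is $C^1$ and has locally constant sign.

We also use the preparation theorem of Parusi\'nski \cite{Pa94} and Lion and Rolin \cite{LR97}, see \cite[\S2]{CM11}. If $\phi(a,x)$ is definable and $x$ is scalar, the domain can be partitioned into finitely many cylinders. Each has a definable base in the $a$-space, and is either the graph of a definable function of $a$ or a band bounded by such graphs or by $\pm\infty$. On each cylinder
\begin{equation}\label{eq:prep}
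\phi(a,x)=A(a)\,|x-\theta(a)|^{q}\,U(a,x),
\end{equation}
where $A$ and $\theta$ are definable, $q\in\mathbb{Q}$, and $U$ lies between two positive constants.

For $\omega\in\Omega$ and $\epsilon>0$ define the {\em sector}
\[
\Sigma(\omega,\epsilon)=\left\{(\omega',r)\ \Big|\ |\omega'-\omega|<\epsilon,\ \ \max_j|\log r_j-T\alpha_j|<\epsilon T\text{ for some }T>\tfrac1\epsilon\right\}.
\]
Its {\em axis} is the curve $T\mapsto(\omega,{\rm e}^{T\alpha})$. Below, $\partial$ denotes a radial derivative $r_j\,\partial/\partial r_j$ or an angular derivative on one of the circles.

\begin{lemma}\label{le:sector}
Let $\phi:\Omega\times(0,\infty)^\nu\to\R$ be definable. There is a closed set $Y\subset\Omega$ of Haar measure zero such that, for each $\omega\notin Y$, the following hold on $\Sigma(\omega,\epsilon)$ for small $\epsilon$.
\begin{enumerate}
\item[(a)] Either $\phi\equiv0$, or $\phi/r^q$ lies between two non-zero constants of the same sign, where $r^q=\prod_j r_j^{q_j}$ for some $q\in\mathbb{Q}^\nu$.
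\item[(b)] The function $\phi$ is $C^1$, and $|\partial\phi|\le C|\phi|$ for some constant $C$.
\item[(c)] If $\phi$ is bounded, its radial derivatives tend to zero along the axis.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation repeatedly. If $q\in\mathbb{Q}^\nu$ is non-zero then $q\cdot\alpha\ne0$. So for small $\epsilon$ the monomial $r^q$ is uniformly large or uniformly small on the sector, according to the sign of $q\cdot\alpha$. Note also that (a), applied to an indicator function, says that a thin sector lies inside or outside a given definable set.

We prove (a) by induction on the number of radial variables, with $\Omega$ fixed. With no radial variables it follows from continuity and local constancy of sign. For the induction step use \eqref{eq:prep} with $x=r_\nu$. Apply the induction hypothesis to the indicator functions of the bases, to the functions bounding the cylinders, and to all the functions $A$ and $\theta$, each extended by zero. Let $\gamma$ be any of these finitely many functions. On a thin sector either $\gamma\equiv0$, or $\gamma$ has constant sign and $r_\nu/|\gamma|$ is comparable to a monomial with $q_\nu=1$. This ratio is therefore uniformly large or uniformly small. So the sector lies in a single cylinder, and on it $|r_\nu-\theta|$ is comparable to $r_\nu$ or to $|\theta|$. Now (a) follows from \eqref{eq:prep}.

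For (b), the function $\phi$ is $C^1$ outside a definable set with empty interior. A thin sector is open, so it misses this set. Suppose $\phi\not\equiv0$ and apply (a) to $\partial\phi/\phi$, extended by zero. If this function is not zero, it is comparable to $\pm r^{q'}$ for some $q'$. If $q'\cdot\alpha>0$, then $\log|\phi|$ changes by unbounded amounts along integral curves of $\partial$ of a fixed small length that start far out on the axis. This contradicts (a) for $\phi$. So $q'\cdot\alpha\le0$, and $r^{q'}$ is bounded on a thin sector.

For (c), apply (a) to a radial derivative $\partial\phi$. If it is comparable to $\pm r^{q'}$ with $q'\cdot\alpha\ge0$, then on a thin sector it has constant sign and is bounded away from zero. The sector contains arbitrarily long integral curves of $\partial$, so $\phi$ is unbounded. Hence $\partial\phi\equiv0$ or $q'\cdot\alpha<0$, which gives (c).
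\end{proof}

\begin{proof}[Proof of Theorem \ref{th:relation}]
Call a set of positive integers {\em large} if it has positive upper density or, when all eigenvalues are real, if it is infinite. Suppose for a contradiction that a stable sequence has a large index set $J$. Write $z_{k,j}$ for the $j$th component of $z_k$, and order the factors so that $z_1^-\ne0$. Let $\varrho(D)=\max_j\max(r_j,r_j^{-1})$, so that $\varrho(\Lambda^k)=\varrho_0^k$ with $\varrho_0>1$.

\myStep{1}{Separate the very small components.}
Consider the $\nu+1$ disjoint intervals $(\varrho_0^{-(L+N+2)k},\varrho_0^{-Lk})$, where $L=i(N+2)$ and $1\le i\le\nu+1$. For each $k$ one of them contains none of the $\nu$ numbers $|z_{k,j}|$. If a large set is split into finitely many parts, one part is large. So after shrinking $J$ there are a fixed $L$ and a fixed set $I\ni1$ such that, with $L'=L+N+2$, $z=z_k$ and $\varrho=\varrho(\Lambda^k)$,
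\begin{equation}\label{eq:gap}
|z_j|\ge\varrho^{-L}\quad(j\in I),\qquad |z_j|\le\varrho^{-L'}\quad(j\notin I).
\end{equation}

\myStep{2}{Pass to a continuous family of approximate fixed points.}
By Lemma \ref{le:approx} choose $\tilde T$ with error $\cO(\varrho_0^{-(L'+2)k})$. Let $\mathcal{B}$ be a closed ball about $z^-$, near which $\tilde T$ is analytic and on which $z_1\ne0$. Let $\mathcal{S}$ be the definable set of pairs $(D,z)$ with $z\in\mathcal{B}$ that satisfy \eqref{eq:gap} with $\varrho=\varrho(D)$, and for which
\[
E=z-D\tilde T(z)\ \text{ has }\ |E|\le\varrho^{-L'},\qquad M=D\,\rD\tilde T(z)\ \text{ has spectral radius at most }2.
\]
For large $k\in J$ we have $(\Lambda^k,z_k)\in\mathcal{S}$. Indeed $E=\cO(\varrho^{-L'-1})$. Also $M$ and $M_k$ are $\cO(\varrho)$ and differ by $\cO(\varrho^{-L'-1})$, so the coefficients of their characteristic polynomials differ by $o(1)$.

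Let $z(D)$ be a definable section of $\mathcal{S}$ over its projection $\mathcal{S}'$. Apply Lemma \ref{le:sector} to the indicator function of $\mathcal{S}'$, to $|z_1|$, and to the real and imaginary parts of the components of $z$ and $E$ and of $z_j/|z_j|$ for $j\in I$. All are extended by zero outside $\mathcal{S}'$. Let $Y$ be the union of the exceptional sets.

The sequence $(\omega_\Lambda^k)_{k\in J}$ has a limit point $\omega\notin Y$. If all eigenvalues are real this holds because $\Omega$ is finite and $Y$ is empty. Otherwise the projection of $Y$ to the torus is closed and null, so if it contained the projections of all limit points then $J$ would have density zero by equidistribution. Every sector at $\omega$ contains $\Lambda^k$ for infinitely many $k\in J$. So a thin sector at $\omega$ lies in $\mathcal{S}'$. All estimates below are along its axis, where $\varrho\to\infty$.

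\myStep{3}{Differentiate with respect to $D$.}
For $\xi\in\R^N$ let $\partial_\xi$ be differentiation along $\tau\mapsto{\rm e}^{\tau\xi}D$, with componentwise multiplication. By Lemma \ref{le:sector}(b), $\partial_\xi z_j=\cO(|z_j|)$ and $\partial_\xi E=\cO(\varrho^{-L'})$. Differentiating $z=D\tilde T(z)+E$ gives
\begin{equation}\label{eq:key}
(\Id-M)\,\partial_\xi z=\xi z+\cO\big(\varrho^{-L'}\big).
\end{equation}
Let $V_I$ be the product of the factors indexed by $I$, and let $I'$ be the complement of $I$. Define real-linear maps on $V_I$ by $Z\xi=\xi z$ and $W\xi=(\partial_\xi z_j)_{j\in I}$. The remaining components of $\partial_\xi z$ are $\cO(\varrho^{-L'})$, and $M=\cO(\varrho)$. So in block form \eqref{eq:key} gives
\[
(\Id-M_{II})W=Z+\cO\big(\varrho^{1-L'}\big),\qquad M_{I'I}W=\cO\big(\varrho^{1-L'}\big).
\]
Since $\|Z^{-1}\|\le\varrho^L$, the first equation reads $(\Id-M_{II})W=(\Id+o(1))Z$. Hence $W^{-1}=\cO(\varrho^{L+1})$, and the second equation gives $M_{I'I}=\cO(\varrho^{-N})$. Replacing this block by zero changes the coefficients of the characteristic polynomial of $M$ by $\cO(\varrho^{-1})$. So eventually the eigenvalues of $M_{II}$ have modulus at most $3$, and $|\det(\Id-M_{II})|\le4^N$. Therefore
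\begin{equation}\label{eq:detlower}
\liminf\left|\det\left(Z^{-1}W\right)\right|\ge4^{-N}.
\end{equation}

\myStep{4}{Obtain a contradiction.}
We have $Z^{-1}W\xi=(\partial_\xi z_j/z_j)_{j\in I}$, so $Z^{-1}W$ is bounded. Let $\xi\in V_I$ have real components, so that $\partial_\xi$ is radial. Lemma \ref{le:sector}(c), applied to $z_j/|z_j|$, shows that ${\rm Im}(\partial_\xi z_j/z_j)\to0$. Applied to $|z_1|$, which is bounded and bounded away from zero, it shows that ${\rm Re}(\partial_\xi z_1/z_1)\to0$. So the $|I|$ radial columns of $Z^{-1}W$ are within $o(1)$ of the space of vectors with real components and first component zero. That space has dimension $|I|-1$. Hence $\det(Z^{-1}W)\to0$, which contradicts \eqref{eq:detlower}.
\end{proof}

\section{Derivation of the necessary and sufficient conditions}\label{sec:conditions}

We return to the setting of \S\ref{sec:one}. We estimate $T_0^k$ (Lemma \ref{le:T0k}), reduce the fixed point problem to a scalar equation (Lemma \ref{le:reduce}), and compute the eigenvalues of $M_k$ (Lemma \ref{le:eig}).

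Write $s=\lambda^k$ and $t=\sigma^{-k}$, with absolute values understood inside $\cO$ and $o$. The letter $C$ denotes constants independent of $k$. Let $A={\rm diag}(\lambda,B)$, so that $A^k=s\,e_1e_1^{\sf T}+o(s)$, and let $F$ be the restriction of $T_0$ to $y=0$. The only resonant monomial in the $y$-component of $T_0$ of degree less than two in $y$ is $y$ itself. So this component has the form $\sigma y(1+yG(X,y))$, and we assume $|yG|\le\frac12$ on $\cN$.

\begin{lemma}\label{le:T0k}
Write $T_0^k(X,tv)=(\cX,\cY)$. Uniformly for $(X,v)$ in bounded sets, and together with first derivatives in $(X,v)$,
\begin{equation}\label{eq:first}
\cX=F^k(X)+\cO(k^Cst),\qquad F^k(X)=A^kX+\cO(k^Cs^2),\qquad \cY=v+\cO(k^Ct).
\end{equation}
For $0\le j\le k$ the $y$-component of $T_0^j(X,tv)$ is $\sigma^{j-k}(v+o(1))$. If $|\lambda\sigma|=1$ and $B$ has no eigenvalue of modulus $\lambda^2$, then
\begin{equation}\label{eq:second}
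\cX=\left(sx(1+ka_1xvt),\ B^kw\right)+o(t^2),\qquad \cY=v(1+kb_1xvt)+o(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $T_0=S\circ V$. The polynomial map $V$ commutes with $S$ and has unipotent linear part, and $T_0^k=S^k\circ V^k$. Let $V_0$ be its restriction to $y=0$.

Composition with $S$ acts on complex polynomials in $X$. Each of its eigenspaces is finite-dimensional because $S$ contracts $X$. Composition with $V_0$ preserves each eigenspace and acts on it unipotently. Hence $V_0$ is invertible and $V_0^j(X)$ is a polynomial in $(j,X)$ for $j\in\mathbb{Z}$. Its nonlinear terms are resonant, so they occur only in components whose eigenvalue has modulus at most $\lambda^2$. This gives the estimate for $F^k=S^k\circ V_0^k$.

Let $(X_j,y_j)=V^j(X,tv)$ and $Z_j=V_0^{-j}(X_j)$. There are polynomials $R_1$ and $R_2$ with
\[
Z_{j+1}=Z_j+y_jR_1(j,Z_j,y_j),\qquad y_{j+1}=y_j+y_j^2R_2(j,Z_j,y_j).
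\]
While $|Z_j-X|\le1$, $|y_j-tv|\le|t|$ and $j\le k$, the increments are $\cO(k^Ct)$ and $\cO(k^Ct^2)$. So for large $k$ these bounds persist up to $j=k$, and
\begin{equation}\label{eq:Vj}
X_j=V_0^j(X)+\cO(k^Ct),\qquad y_j=tv+\cO(k^Ct^2).
\end{equation}
Applying $S^j$ gives \eqref{eq:first} and the statement about the $y$-component. The argument is valid for complex $(X,v)$, so Cauchy's estimates give the derivatives.

Under the additional hypotheses, inspection of the resonant monomials shows that the $x$ and $y$-components of $V$ are $x+a_1x^2y+y^2(\cdots)$ and $y+b_1xy^2+y^3(\cdots)$, where the dots are polynomials. Summing the increments using \eqref{eq:Vj} gives the $x$ and $y$-components of \eqref{eq:second}. In the $w$-component, the nonlinear terms of $F^k$ are $o(t^2)$ because their eigenvalues have modulus less than $\lambda^2$. The error in \eqref{eq:Vj} contributes $o(t^2)$ because all eigenvalues of $B$ have modulus less than $|\lambda|$.
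\end{proof}

For $u$ in a small fixed interval about $0$ consider the equations
\begin{equation}\label{eq:system}
X=P\big(\cX(X,v),u\big),\qquad v=y^*+u+\big(v-\cY(X,v)\big).
\end{equation}
By \eqref{eq:first} the right-hand side converges in $C^1$ to $(P(0,u),y^*+u)$ as $k\to\infty$. So for large $k$ it is a contraction of the closed unit ball about $(x^*,w^*,y^*)$. Its fixed point $(X(u),v(u))$ converges in $C^1$ to $(P(0,u),y^*+u)$. Write $\cX(u)=\cX(X(u),v(u))$ and define
\begin{equation}\label{eq:Phi}
\Phi_k(u)=g(\cX(u),u)-t\,v(u).
\end{equation}

\begin{lemma}\label{le:reduce}
For large $k$, sequences of $\SR_k$-solutions with $z_k\to z^-$ correspond to sequences of zeros $u_k\to0$ of $\Phi_k$, via $z_k=(\cX(u_k),y^*+u_k)$. As $k\to\infty$ and $u\to0$,
\begin{align}
\Phi_k(0)&=d_1x^*s-y^*t+o(|s|+|t|),\label{eq:Phi0}\\
\Phi_k'(u)&=h'(u)+(d_1c_2+d_4x^*)s-t+o(|s|+|t|).\label{eq:Phi1}
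\end{align}
If $|\lambda\sigma|=1$, $k\in K$ and $2\le n<\infty$, then $\Phi_k(0)=\Psi_k+o\left(|t|^{n/(n-1)}\right)$.
\end{lemma}

\begin{proof}
If $\Phi_k(u)=0$, then $z=(\cX(u),y^*+u)$ satisfies $T_1(z)=(X,tv)$ and $T_0^k(X,tv)=z$. By Lemma \ref{le:T0k} the intermediate $y$-components are at most $|y^*|+o(1)$ in modulus. The $X$-components then contract, so the iterates stay in $\cN$.

Conversely, take $\SR_k$-solutions with $z_k\to z^-$, and let $y_j$ be the $y$-component of $T_0^j(T_1(z_k))$. Expansion in $\cN$ gives $|y_j|\le C\kappa^{k-j}$ with $\kappa<1$. So in $y_k=\sigma^ky_0\prod_j(1+y_jG)$ the product is bounded away from zero. Thus $T_1(z_k)=(X,tv)$ with $v$ bounded, and $v\to y^*$ by \eqref{eq:first}. Hence $(X,v)$ is the solution of \eqref{eq:system}, and $\Phi_k(u_k)=0$.

By \eqref{eq:first}, $\cX(u)=sP_1(0,u)e_1+o(s)$ in $C^1$. Substituting into \eqref{eq:Phi} and its derivative gives \eqref{eq:Phi0} and \eqref{eq:Phi1}.

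Now let $|\lambda\sigma|=1$ and $k\in K$, so that $d_1x^*s=y^*t$, and put $u=0$. Then \eqref{eq:system} gives $x=x^*+c_1x^*s+o(t)$ and $w=w^*+\cO(t)$. Using \eqref{eq:first} we get $\Phi_k(0)=\ell B^kw^*+\cO(k^Ct^2)$, which suffices if $n\ge3$. If $n=2$ and $B$ has an eigenvalue of modulus $\lambda^2$, the claim holds by definition. Otherwise \eqref{eq:second} gives $v=y^*-kb_1x^*y^{*2}t+o(t)$ and
\[
g(\cX(0),0)=d_1s\left(x^*+c_1x^*s+ka_1x^{*2}y^*t\right)+\ell B^kw^*+d_3x^{*2}s^2+o(t^2).
\]
Subtracting $tv$ gives $\Psi_k+o(t^2)$.
\end{proof}

\begin{lemma}\label{le:eig}
Consider $\SR_k$-solutions with $z_k\to z^-$. If the traces of $M_k$ are bounded, then $h'(u_k)=\cO(|s|+|t|)$. If $|\lambda\sigma|=1$, $k\in K$ and $h'(u_k)=\cO(t)$, then the coefficients of the characteristic polynomial of $M_k$ are within $o(1)$ of those of
\begin{equation}\label{eq:char}
\zeta^{N-2}\left(\zeta^2-\tau_k\zeta+\delta\right),\qquad \tau_k=1+\delta-\beta+\frac{h'(u_k)}{t}.
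\end{equation}
\end{lemma}

\begin{proof}
At $z_k$ we have $g_u=h'(u_k)+d_4x^*s+o(s)$. By \eqref{eq:first},
\begin{align*}
M_k&=\begin{bmatrix}A^k+o(s)&\cO(k^Cs)\\ \cO(k^Ct)&(1+o(1))/t\end{bmatrix}
\begin{bmatrix}P_X&P_u\\ g_X&g_u\end{bmatrix}\\
&=\begin{bmatrix}o(1)& sc_2e_1+o(s)+\cO(k^Csg_u)\\ (g_X+o(1))/t&(1+o(1))g_u/t+o(1)\end{bmatrix}.
\end{align*}
A bounded trace forces $g_u=\cO(t)$, which proves the first claim. For the second, we have $s/t=y^*/(d_1x^*)=\pm1$ and $g_u/t=\tau_k+o(1)$. After scaling $X$ by $s$, the matrix $M_k$ is within $o(1)$ of
\[
\begin{bmatrix}0&c_2e_1\\ (s/t)(d_1,\ell)&\tau_k\end{bmatrix}.
\]
This has characteristic polynomial \eqref{eq:char} because $c_2d_1s/t=-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:necessary}]
In a stable sequence the traces are bounded, so $h'(u_k)=\cO(|s|+|t|)$. In particular $h'(0)=0$, that is $n\ge2$. For both finite and infinite $n$ we have $h(u)=\cO(uh'(u))$, so $h(u_k)=o(|s|+|t|)$. Integrating \eqref{eq:Phi1} from $0$ to $u_k$ and using \eqref{eq:Phi0}, we obtain
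\[
d_1x^*s-y^*t=o(|s|+|t|).
\]
If $|\lambda\sigma|<1$ this gives $y^*=0$, which is false. If $|\lambda\sigma|>1$ it gives $d_1x^*=0$. If $|\lambda\sigma|=1$ it gives $(\lambda\sigma)^kd_1x^*\to y^*$. Since the left-hand side takes at most two values, $k\in K$ for all large $k\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:criterion}]
For $k\in K$ equation \eqref{eq:Phi1} becomes
\begin{equation}\label{eq:PhiK}
\Phi_k'(u)=h'(u)-t(\beta+o(1)).
\end{equation}
The roots of $\zeta^2-\tau\zeta+\delta$ lie in the open unit disc if and only if $|\delta|<1$ and $|\tau|<1+\delta$. They lie in the closed disc if and only if the non-strict inequalities hold. With $\tau=1+\delta+p'(\psi)$ these conditions are \eqref{eq:criterion} and its non-strict version.

First let $n<\infty$ and write $u=|t|^{1/(n-1)}\psi$. By \eqref{eq:order}, \eqref{eq:PhiK} and Lemma \ref{le:reduce}, uniformly for bounded $\psi$,
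\begin{equation}\label{eq:rescaled}
\frac{\Phi_k(u)}{t\,|t|^{1/(n-1)}}=p_k(\psi)+o(1),\qquad 1+\delta-\beta+\frac{h'(u)}{t}=1+\delta+p_k'(\psi)+o(1).
\end{equation}

Suppose there is a stable sequence. By Theorem \ref{th:necessary} we may assume $J\subset K$. By Lemma \ref{le:eig}, $h'(u_k)=\cO(t)$, so the rescaled zeros $\psi_k$ are bounded. Then $p_k(\psi_k)\to0$ by \eqref{eq:rescaled}, so the constant terms of the $p_k$ are bounded. Along a subsequence $p_k\to p$ and $\psi_k\to\psi$, with $p(\psi)=0$ and $\tau_k\to1+\delta+p'(\psi)$. By Lemma \ref{le:eig} the eigenvalues of $M_k$ converge to $N-2$ zeros and the roots of the limiting quadratic. This gives the non-strict inequalities, and the strict ones if the sequence is uniformly stable.

Conversely, suppose $p_k\to p$ and $\psi$ is a root satisfying \eqref{eq:criterion}. The root is simple, so $p$ changes sign there. By \eqref{eq:rescaled}, $\Phi_k$ has zeros with $\psi_k\to\psi$. By Lemmas \ref{le:reduce} and \ref{le:eig} these give $\SR_k$-solutions whose eigenvalues converge to points of the open unit disc.

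Now let $n=\infty$. Any sequence of solutions with $k\in K$ has $\tau_k=1+\delta-\beta$, which gives both necessity statements with $\psi=0$. If \eqref{eq:criterion} holds then $\beta\ne0$. By \eqref{eq:Phi0} and \eqref{eq:PhiK}, for each small fixed $u>0$ the values $\Phi_k(\pm u)$ have opposite signs for all large $k\in K$. So there are zeros $u_k\to0$, and Lemma \ref{le:eig} completes the proof.
\end{proof}

\section{Derivation of the scaling laws}\label{sec:unfold}

\begin{proof}[Proof of Theorem \ref{th:unfold}]
(a) We evaluate all coefficients at $\ee=\ee_k$. Let $\chi=\lambda(0)\sigma(0)$, and now put $S={\rm diag}(\chi/\sigma,\sigma)$, $s=(\chi/\sigma)^k$ and $t=\sigma^{-k}$. The normal form for families gives $T_0=S\circ V=V\circ S$, with the polynomial map
\[
V(x,y)=\Big((1+\mu_2)x\left(1+a_1xy+\cO(x^2y^2)\right),\ y\left(1+b_1xy+\cO(x^2y^2)\right)\Big).
\]
By hypothesis $k\mu_2=\cO(t)$. Induction on $j\le k$ gives $V^j(x,tv)=(x+\cO(kt),\,tv+\cO(kt^2))$. Summing the increments then gives
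\[
\cX=sx\left(1+k\mu_2+ka_1xvt\right)+\cO(k^2t^3),\qquad \cY=v\left(1+kb_1xvt\right)+\cO(k^2t^2).
\]
As before this holds for complex $(x,v)$, and so also for first derivatives. Thus Lemma \ref{le:T0k} holds with $F^k(x)=sx(1+\mu_2)^k$ and the one extra term $sxk\mu_2$ in \eqref{eq:second}.

For $k\in K$ we have $d_1x^*s=y^*t(1+\mu_3)$ with $\mu_3=\cO(t)$. Also $h(u)=\mu_1+du^2+\cO(u^3)$ with $\mu_1=\cO(t^2)$. So the proofs of Lemmas \ref{le:reduce} and \ref{le:eig} give \eqref{eq:char} and \eqref{eq:PhiK} unchanged, together with
\[
\Phi_k(0)=\mu_1+y^*t(k\mu_2+\mu_3)+t^2\left(q_0+x^*y^{*2}k\mu_4\right)+o(t^2).
\]
Hence \eqref{eq:rescaled} holds with $p_k={\rm sgn}(t)\left(d\psi^2+\Phi_k(0)/t^2\right)-\beta\psi$, whose discriminant tends to $\Delta_\infty$. The limit polynomials have no real roots if $\Delta_\infty<0$, and otherwise $p'=\pm\sqrt{\Delta_\infty}$ at their roots. The proof of Theorem \ref{th:criterion} now gives (a).

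(b) Put $\ee=\epsilon_k\hat\ee$ with $\hat\ee$ bounded. If one of $\mu_1,\mu_2,\mu_3$ is not identically zero, then $\epsilon_k$ is exponentially small and $\sigma(\ee)^k\sim\sigma(0)^k$. Otherwise $\sigma$ does not appear in \eqref{eq:Deltak}. In both cases the four terms are bounded. Along each parity class of $k$ we have $\Delta_k\to\Delta+Q(\hat\ee)$ locally uniformly. Here $Q$ is a sum of non-zero multiples of $\hat\ee^{j_i}$, over those $i$ whose entries in the minimum are comparable to $\epsilon_k$.

Only the first and third entries can be comparable to each other. In that case $j_1=2j_3$, so their terms do not cancel. Thus $Q$ is a non-constant polynomial with $Q(0)=0$. Choose $c$ so that $\Delta+Q\in(0,4(1+\delta)^2)$ on $[-c,c]$, and choose $C$ so that $\Delta+Q(\pm C)\notin[0,4(1+\delta)^2]$, for both parities. A sequence of counterexamples to (b) would have a subsequence of fixed parity along which $\hat\ee$ converges, and this would contradict (a).
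\end{proof}

\section{Conclusions}\label{sec:conc}

The condition $|\lambda\sigma|=1$ of the planar quadratic theory is one case of a general fact. For analytic maps and for homoclinic orbits of finite order, stable single-round solutions with periods of positive upper density require multiplicatively dependent eigenvalues. When the eigenvalues are real, any infinite sequence of such solutions does. For a saddle with one unstable direction, a simple real leading stable eigenvalue and $d_1x^*\ne0$, uniformly stable sequences are characterised at every order of tangency. In the plane the requirement $a_1+b_1=0$ is special to quadratic tangencies. In higher dimensions the planar conditions carry over when the non-leading eigenvalues have modulus less than $|\lambda|^{n/(n-1)}$.

We have not obtained a necessary and sufficient condition for the remaining saddles with dependent eigenvalues. These are the cases of several unstable directions, a non-real or multiple leading eigenvalue, or $d_1x^*=0$. Nor have we decided which relations can occur when $N\ge3$. On the boundary of \eqref{eq:criterion}, Example \ref{ex:boundary} rules out a criterion in terms of Taylor coefficients for smooth maps, but one may exist for analytic maps.

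\end{document}
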